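\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}

\title{The maximum volume of the convex hull of a connected system of segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large can the convex hull of a connected union of $n$ segments of given lengths in $\R^d$ be?
The answer is known in the plane, and Gori found it for $n=d$ and $n=d+1$. We solve the case
$n=d+2$ for all lengths and in every dimension. The maximum is attained by a convex path, that is,
a path that crosses no hyperplane more than $d$ times. For $d\ge5$ this is the exact limit of the
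optimality of convex paths: for every $n\ge d+3$ there are lengths for which all convex paths are
beaten. We also determine the asymptotic maximum for $d+k$ unit segments, for every fixed $k$ as
$d\to\infty$. The proofs combine a spanning tree bound with Gale duality and mixed volumes.
\end{abstract}

\maketitle

\section{Introduction}

Tie a few straight poles together into one frame and pull a sheet tightly around it. Which frame
gives the most room inside? On a flat floor the poles should be laid end to end along a
semicircle. In space the natural guess is again a single chain that bends steadily, like a piece of
a helix. We show that the guess is correct as long as the number of poles exceeds the dimension by
at most two, and that from dimension five on it can fail as soon as one more pole is added.

A \emph{connected system} is a finite family of segments in $\R^d$, $d\ge2$, whose union is
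connected. For positive lengths $\ell=(\ell_1,\dots,\ell_n)$ let $M_d(\ell)$ be the largest volume
of the convex hull of a connected system with these lengths. We write $M_d(n)$ when all lengths are
one. Bezdek, Bra\ss{} and Harborth~\cite{BBH} studied this problem in the plane, where it is now
solved; see Siegel~\cite{Siegel}. Gori~\cite{Gori} took it up in $\R^d$ and solved it for $n=d$
and $n=d+1$. We know of no earlier solution for any $n\ge d+2$ with $d\ge3$. For connected sets of
length $L$, Tilli~\cite{Tilli} proved the general upper bound $L^d/(d!)^2$. Kurz gives a recent
survey in~\cite[Section~II.4]{KurzSurvey}.

Much more is known for one special class. A polygonal path with vertices $x_0,\dots,x_n$ is
\emph{convex} if the determinants
\begin{equation}\label{eq:convex}
\det\begin{pmatrix}1&\cdots&1\\ x_{j_0}&\cdots&x_{j_d}\end{pmatrix},\qquad j_0<\dots<j_d,
\end{equation}
are all nonnegative or all nonpositive. For a path that spans $\R^d$ this says that it crosses no
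hyperplane more than $d$ times. Following work of Egerv\'ary~\cite{Egervary} and
Schoenberg~\cite{Schoenberg}, Nudel'man~\cite{Nudelman} found the extremal convex paths and convex
curves. Zalgaller~\cite{Zalgaller} conjectured that the extremal convex curves are extremal among
all curves. For segments the corresponding question is the following.

\begin{question}\label{q:convex}
Is $M_d(\ell)$ always attained by a convex path?
\end{question}

Gori made a conjecture in this direction~\cite[Conjecture~1.9]{Gori}, with the aim of extending
Nudel'man's bound to connected sets. We know that conjecture only through the account
in~\cite{KurzSurvey}, and the wording of Question~\ref{q:convex} is ours.

Our first result solves the extremal problem for $d+2$ segments.

\begin{theorem}\label{thm:main}
Let $n=d+2$. For all positive lengths,
\[
M_d(\ell)=\frac1{d!}\,\min_\theta\
\Bigl(\prod_{i=1}^n\cot\theta_i\Bigr)^{1/2}
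\Bigl(\frac1d\sum_{i=1}^n\ell_i^2\tan\theta_i\Bigr)^{d/2},
\]
where the minimum is taken over positive angles with $\theta_1+\dots+\theta_n=\frac\pi2$. The
maximum is attained by a convex path. In particular
\[
M_d(d+2)=\frac1{d!}\Bigl(1+\frac2d\Bigr)^{d/2}\cot\frac{\pi}{2d+4}.
\]
\end{theorem}

For instance, the hull of five connected unit segments in $\R^3$ has volume at most
$\frac16(\frac53)^{3/2}\cot\frac\pi{10}\approx1.104$. The second result shows that the answer to
Question~\ref{q:convex} is no, and for $d\ge5$ it decides the question for every number of segments.

\begin{theorem}\label{thm:threshold}
Let $n\ge d\ge5$. Then $M_d(\ell)$ is attained by a convex path for every choice of
$\ell_1,\dots,\ell_n$ if and only if $n\le d+2$.
\end{theorem}

Beyond this threshold we determine the maximum asymptotically for unit segments. Let $\kappa_k$ be
the volume of the unit ball of $\R^k$, and put
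\[
r_k=\frac{\kappa_{k-1}}{k\kappa_k},\qquad \beta_k=k^{k/2}\kappa_k\,r_k^{\,k}.
\]
Thus $\beta_2=2/\pi$ and $\beta_3=\sqrt3\,\pi/16$.

\begin{theorem}\label{thm:asymptotic}
For every fixed $k\ge2$, as $d\to\infty$,
\[
M_d(d+k)=(1+o(1))\,\frac{\beta_k\,(\mathrm e d)^{k/2}}{d!}.
\]
If $k\to\infty$ and $k/d\to0$, then
$\bigl(d!\,M_d(d+k)\bigr)^{1/k}=(\mathrm e+o(1))\sqrt{d/k}$.
\end{theorem}

It follows that in high dimensions convex paths fail even for $d+3$ segments of equal length
(Remark~\ref{rem:unit}). We do not decide Question~\ref{q:convex} for $d\in\{3,4\}$ and $n\ge d+3$,
and we do not solve the problem for curves.

In Section~\ref{sec:setup} we collect two identities for determinants. In Section~\ref{sec:tree}
we bound the hull of any connected system by a sum of determinants, and in
Section~\ref{sec:polygon} we estimate such sums in dimensions two and three.
Sections~\ref{sec:proof}, \ref{sec:threshold} and~\ref{sec:asymptotic} prove the three theorems.
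We close with open problems.

\section{Notation and two determinant identities}\label{sec:setup}

Let $E$ be the $d\times n$ matrix whose columns $e_1,\dots,e_n$ are the vectors of the segments.
For a set $I$ of indices, $E_I$ consists of the columns in $I$, in increasing order. Put
\[
\zeta(E)=\sum_{|I|=d}|\det E_I|,\qquad \sigma(E)=\sum_{|I|=d}\det E_I,\qquad
\Delta(E)=\sqrt{\det EE^T}.
\]
The number $\zeta(E)$ is the volume of the zonotope $\sum_i[0,e_i]$; see~\cite{Schneider}, which is
also our reference for mixed volumes and for Urysohn's inequality. The inequality of the arithmetic
and geometric means, applied to the eigenvalues of $EE^T$, gives
\begin{equation}\label{eq:amgm}
\Delta(E)\le\Bigl(\frac1d\sum_i|e_i|^2\Bigr)^{d/2}.
\end{equation}

The \emph{path of $E$} has vertices $x_0=0$ and $x_j=e_1+\dots+e_j$. The
determinant~\eqref{eq:convex} equals $\det(x_{j_1}-x_{j_0},\dots,x_{j_d}-x_{j_{d-1}})$, which is a
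sum of minors $\det E_I$. So the path is convex if all these minors are nonnegative or all are
nonpositive. The following volume formula is classical; compare~\cite{Schoenberg,Nudelman}.

\begin{lemma}\label{lem:convex}
If the path of $E$ is convex, then its convex hull has volume $|\sigma(E)|/d!$.
\end{lemma}

\begin{proof}
We may assume that $E$ has rank $d$ and that the determinants~\eqref{eq:convex} are nonnegative.
Let $X$ be the matrix with columns $(1,x_j)$. Multiply $X$ on the right by the strictly totally
positive matrix $(q^{(i-j)^2})$, where $0<q<1$, and divide each column by its first entry. By the
Cauchy--Binet formula all maximal minors become positive, and we recover $X$ as $q\to0$. By
continuity we may therefore assume that all determinants~\eqref{eq:convex} are positive.

Let $m=\lfloor d/2\rfloor$. By Gale's evenness condition, the facets of the hull that miss $x_0$
are spanned by $m$ disjoint pairs $\{x_i,x_{i+1}\}$, together with $x_n$ if $d$ is odd. The cones
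from $x_0=0$ over these facets triangulate the hull. Put
\[
\omega=\sum_ix_i\wedge x_{i+1}=\sum_{i<j}e_i\wedge e_j.
\]
Under the identification $\bigwedge^d\R^d=\R$, the volume times $d!$ is then $\omega^m/m!$ for even
$d$, and $(\omega^m/m!)\wedge x_n$ for odd $d$. A skew matrix of even order with all entries above
the diagonal equal to one has Pfaffian one. Hence $\omega^m/m!$ is the sum of all products
$e_{i_1}\wedge\dots\wedge e_{i_{2m}}$ with increasing indices. After multiplication by
$x_n=\sum_je_j$, each increasing product of $2m+1$ factors has coefficient $1-1+\dots+1=1$. In both
cases we obtain $\sigma(E)$.
\end{proof}

Suppose that $E$ has rank $d$ and that $n=d+k$. A \emph{dual} of $E$ is a $k\times n$ matrix
$\Lambda$ whose rows are an orthonormal basis of $\ker E$. Its columns
$\lambda_1,\dots,\lambda_n$ satisfy $\sum_i|\lambda_i|^2=k$. We put $\lambda_0=\lambda_{n+1}=0$ and
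\[
\mu_j=\lambda_j-\lambda_{j+1}\qquad(0\le j\le n).
\]
The next lemma is a form of Gale duality. Part~(a) is the identity behind the equality of
complementary projections of a cube~\cite{McMullen,CF}.

\begin{lemma}\label{lem:dual}
\textup{(a)} There is a sign $s$ such that for every $k$-subset $J$ of $\{1,\dots,n\}$ with
complement $I$,
\[
\det E_I=s\,\Delta(E)\det\bigl((-1)^j\lambda_j\bigr)_{j\in J}.
\]

\textup{(b)} The affine dependencies of $x_0,\dots,x_n$ are the vectors
$(\langle\mu_j,y\rangle)_{j=0}^n$ with $y\in\R^k$. For a $k$-subset $J$ of $\{0,\dots,n\}$, the
simplex $S_J=\conv\{x_j:j\notin J\}$ satisfies
$d!\vol(S_J)=\Delta(E)\,|\det(\mu_j)_{j\in J}|$.
\end{lemma}

\begin{proof}
Let $N$ be the square matrix with the rows of $E$ followed by the rows of $\Lambda$. Then
$|\det N|=\Delta(E)$, and the last $k$ rows of $(N^{-1})^T$ form $\Lambda$. Part~(a) is Jacobi's
identity for complementary minors of $N$ and its inverse.

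Let $U$ be the matrix of order $n+1$ with ones on and above the diagonal and zeros below it, and
put $N'=\diag(1,N)\,U$. The first $d+1$ rows of $N'$ have columns $(1,x_j)$, and the last $k$ rows
of $(N'^{-1})^T$ have columns $\mu_j$. The latter rows are thus a basis of the affine dependencies.
Since $|\det N'|=\Delta(E)$, Jacobi's identity gives the volume of $S_J$.
\end{proof}

\section{The spanning tree estimate}\label{sec:tree}

We add the segments one by one along a spanning tree and bound each increase of the hull by a
projection. This method is used for polycubes by Kurz~\cite{Kurz}, and Tilli~\cite{Tilli} proves
inequalities of the same kind for connected sets. We claim no novelty for this section. The two
proofs are the $d$-dimensional versions of the planar ones of Gaur~\cite[Section~3]{Gaur}.

\begin{lemma}\label{lem:insert}
Let $K\subset\R^d$ be compact and convex, let $x\in K$ and $v\ne0$, and let $K'$ be the orthogonal
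projection of $K$ onto $v^\perp$. Then
\[
\vol\bigl(\conv(K\cup\{x+v\})\bigr)\le\vol(K)+\frac{|v|}{d}\vol_{d-1}(K').
\]
\end{lemma}

\begin{proof}
Take $x=0$. For $y\in K'$ let $g(y)=\min\{t\ge0:y\in tK'\}$. A point of the new hull is $z+tv$ with
$0\le t\le1$ and $z\in(1-t)K\subset K$. If it projects to $y$, then $t\le1-g(y)$. So the fibre
over $y$ grows by at most $(1-g(y))|v|$. Finally
$\int_{K'}(1-g)=\int_0^1\vol_{d-1}(tK')\,dt=\vol_{d-1}(K')/d$.
\end{proof}

\begin{lemma}\label{lem:tree}
The convex hull of a connected system with matrix $E$ has volume at most $\zeta(E)/d!$.
\end{lemma}

\begin{proof}
We use induction on $d$ and $n$, and we allow segments of length zero. The cases $d=1$ and $n=1$
are immediate. Number the segments so that the last one is a leaf of a spanning tree of their
intersection graph. The others form a connected system, with hull $K$. We may assume $e_n\ne0$. The
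last segment is $[x-te_n,\,x+(1-t)e_n]$ for some $x\in K$ and $t\in[0,1]$. Adding one of its ends
does not change the projection $K'$ along $e_n$. So two applications of Lemma~\ref{lem:insert} show
that the volume grows by at most $|e_n|\vol_{d-1}(K')/d$. The set $K'$ is the hull of a connected
system in $e_n^\perp$. By induction the growth is at most
$\frac1{d!}\sum_{I\ni n}|\det E_I|$, and $\vol(K)\le\frac1{d!}\sum_{I\not\ni n}|\det E_I|$.
\end{proof}

\section{Estimates in dimensions two and three}\label{sec:polygon}

We need a polygonal form of Hurwitz's proof of the isoperimetric inequality, and a consequence of
it in space in the spirit of Egerv\'ary~\cite{Egervary}. In both lemmas
$\theta_1,\dots,\theta_m\in(0,\frac\pi2)$ are any angles with sum $\pi$.

\begin{lemma}\label{lem:polygon}
The signed area of a closed plane polygon with side vectors $p_1,\dots,p_m$ has absolute value at
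most $\frac14\sum_i|p_i|^2\cot\theta_i$.
\end{lemma}

\begin{proof}
After a reflection the signed area $a$ is nonnegative. Replace the $i$th side by a counterclockwise
circular arc with the same ends and with angle $2\theta_i$. Its radius is
$\rho_i=|p_i|/(2\sin\theta_i)$. Traverse it at constant speed in time $2\theta_i$. We get a closed
curve $z$ on $[0,2\pi]$. By Wirtinger's inequality its signed area is at most
$\frac12\int|z'|^2$, that is,
\[
a+\sum_i\rho_i^2(\theta_i-\sin\theta_i\cos\theta_i)\le\sum_i\rho_i^2\theta_i.
\]
Hence $a\le\sum_i\rho_i^2\sin\theta_i\cos\theta_i=\frac14\sum_i|p_i|^2\cot\theta_i$.
\end{proof}

\begin{lemma}\label{lem:space}
For all $e_1,\dots,e_m\in\R^3$,
\[
\Bigl|\sum_{i<j<l}\det(e_i,e_j,e_l)\Bigr|\le
\Bigl(\sum_i\tan\theta_i\Bigr)^{1/2}\Bigl(\frac13\sum_i|e_i|^2\cot\theta_i\Bigr)^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $D=\sum_ie_i$. Expanding $D$ shows that the sum on the left is $\sum_{i<j}\det(e_i,e_j,D)$.
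Choose coordinates with $D=(0,0,h)$ and $h\ge0$, and write $e_i=(p_i,z_i)$. The $p_i$ are the sides
of a closed polygon, and the sum is $2h$ times its signed area. Put
$P=\sum_i|p_i|^2\cot\theta_i$ and $Z=\sum_iz_i^2\cot\theta_i$. By the Cauchy--Schwarz inequality,
$h=\sum_iz_i\le(Z\sum_i\tan\theta_i)^{1/2}$. By Lemma~\ref{lem:polygon} the area is at most $P/4$
in absolute value. It remains to note that $(P/2)^2Z\le((P+Z)/3)^3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $n=d+2$. For positive angles with sum $\frac\pi2$ put
\[
t_i=\tan\theta_i,\qquad Q=\sum_i\ell_i^2t_i,\qquad
\Phi(\theta)=(t_1\cdots t_n)^{-1/2}(Q/d)^{d/2}.
\]

\subsection*{Upper bound}
Let $E$ be the matrix of a connected system with lengths $\ell$. We may assume that it has rank
$d$. Let $F$ have columns $\sqrt{t_i}\,e_i$, let $\Lambda$ be a dual of $F$, and put
$p_i=\sqrt{t_i}\,\lambda_i\in\R^2$. Lemma~\ref{lem:dual}(a) for $F$ gives
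\begin{equation}\label{eq:zeta}
\zeta(E)=(t_1\cdots t_n)^{-1/2}\,\Delta(F)\sum_{i<j}|\det(p_i,p_j)|.
\end{equation}
The last sum is the area of the polygon $\sum_i[0,p_i]$, whose sides are the $2n$ vectors
$\pm p_i$. Give both $p_i$ and $-p_i$ the angle $\theta_i$. By Lemma~\ref{lem:polygon} the area is
at most
\[
\frac12\sum_i|p_i|^2\cot\theta_i=\frac12\sum_i|\lambda_i|^2=1.
\]
By~\eqref{eq:amgm} we have $\Delta(F)\le(Q/d)^{d/2}$. So $\zeta(E)\le\Phi(\theta)$, and
Lemma~\ref{lem:tree} gives $d!\,M_d(\ell)\le\Phi(\theta)$ for every $\theta$.

\subsection*{Construction}
First we show that $\Phi$ has a minimum. The cotangents of the two largest angles have product at
least one, and all other angles are at most $\frac\pi4$. So
$\prod_i\cot\theta_i\ge\cot(\min_i\theta_i)$. Also $Q\ge\frac\pi2\min_i\ell_i^2$. Hence $\Phi$
tends to infinity at the boundary of its domain.

Let $\theta$ be a minimum point and put $S=\sum_i\sin2\theta_i$. The partial derivatives of
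$\log\Phi$ have a common value $c$, which means that $d\ell_i^2t_i/Q-1=c\sin2\theta_i$. Summing
over $i$ gives $-2=cS$. Therefore
\begin{equation}\label{eq:critical}
\ell_i^2t_i=\frac Qd\Bigl(1-\frac{2\sin2\theta_i}{S}\Bigr)\qquad(1\le i\le n).
\end{equation}
Divide $[0,\pi]$ into consecutive intervals of lengths $2\theta_1,\dots,2\theta_n$, with midpoints
$\varphi_1<\dots<\varphi_n$. Define
\[
\lambda_i=(-1)^i\sqrt{\frac{2\sin2\theta_i}{S}}\ (\cos\varphi_i,\sin\varphi_i).
\]
We have $\sum_i|\lambda_i|^2=2$ and
\[
\sum_i\sin2\theta_i\,(\cos2\varphi_i,\sin2\varphi_i)
=\int_0^\pi(\cos2\varphi,\sin2\varphi)\,d\varphi=0.
\]
So the matrix $\Lambda$ with these columns has orthonormal rows. Complete it to an orthogonal matrix
by $d$ further rows, and let $F$ consist of these rows multiplied by $\sqrt{Q/d}$. Then $\Lambda$ is
a dual of $F$, and $\Delta(F)=(Q/d)^{d/2}$. By~\eqref{eq:critical} the $i$th column of $F$ has
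length $\ell_i\sqrt{t_i}$. Divide it by $\sqrt{t_i}$ to obtain a vector $e_i$ of length $\ell_i$.

The vector $p_i=\sqrt{t_i}\,\lambda_i$ has length $2S^{-1/2}\sin\theta_i$ and, up to sign,
direction $\varphi_i$. So $\sum_i[0,p_i]$ is inscribed in a circle of radius $S^{-1/2}$, and each
central angle $2\theta_i$ occurs twice. Its area is $\sum_i\sin2\theta_i/S=1$, and
\eqref{eq:zeta} gives $\zeta(E)=\Phi(\theta)$. Since $0<\varphi_j-\varphi_i<\pi$ for $i<j$,
Lemma~\ref{lem:dual}(a) shows that all minors $\det E_I$ have the same sign. The path of $E$ is
therefore convex, and by Lemma~\ref{lem:convex} its hull has volume $\Phi(\theta)/d!$.

The construction used only~\eqref{eq:critical}. For unit lengths this equation holds with
$\theta_i=\pi/(2n)$, which gives the stated value of $M_d(d+2)$. \qed

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

Let $n\le d+1$, and choose $E$ with the given lengths so that $\zeta(E)$ is maximal. If $n=d+1$, we
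change the signs of the $e_i$ so that all $(-1)^i\lambda_i$ are nonnegative. By
Lemma~\ref{lem:dual}(a) no two minors of $E$ then have opposite signs. For $n=d$ there is only one
minor. In both cases the path of $E$ is convex, and it is optimal by Lemmas~\ref{lem:convex}
and~\ref{lem:tree}. The case $n=d+2$ is Theorem~\ref{thm:main}.

Now let $d\ge5$ and $n\ge d+3$. We take six \emph{main} segments with lengths
\[
(\ell_1,\dots,\ell_6)=(\sqrt{17},\sqrt{304},\sqrt{17},\sqrt{54},\sqrt{54},\varepsilon),
\]
then $d-3$ \emph{long} segments of length $R$, and $n-d-3$ segments of length $1/R$. We will fix a
small $\varepsilon>0$ and then let $R\to\infty$. Put $\gamma=\sqrt{1176}$.

\subsection*{Upper bound for convex paths}
Define acute angles by
\[
(\tan\theta_1,\dots,\tan\theta_5)=\tfrac1{\sqrt8}\,(1,8,1,2,2).
\]
Then $\theta_1+\theta_2=\frac\pi2$. Since $\tan(\theta_4+\theta_5)=\sqrt8$, we also have
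$\theta_3+\theta_4+\theta_5=\frac\pi2$. Put $\delta=\varepsilon/\sqrt{150}$, decrease $\theta_2$ by
$\delta$, and set $\theta_6=\delta$. The six angles have sum $\pi$, and
\begin{align*}
\sum_i\tan\theta_i&=\frac{14}{\sqrt8}-9\delta+\delta+O(\delta^2),\\
\sum_i\ell_i^2\cot\theta_i&=126\sqrt8+342\,\delta+150\,\delta+O(\delta^2).
\end{align*}
Let $B(\varepsilon)$ be the right side of Lemma~\ref{lem:space} for these lengths and angles. Its
limit at $\varepsilon=0$ is $\sqrt{14\cdot8\cdot42^3}=84\gamma$. The first-order term of its
logarithm is
\[
\Bigl(-\frac12\cdot\frac{64}{14}+\frac32\cdot\frac{492}{126}\Bigr)\frac{\delta}{\sqrt8}
=\frac{25\,\delta}{7\sqrt8}=\frac{\sqrt{75}}{84}\,\varepsilon.
\]
Hence
\begin{equation}\label{eq:B}
B(\varepsilon)=\gamma\bigl(84+\sqrt{75}\,\varepsilon\bigr)+O(\varepsilon^2).
\end{equation}

Let $E$ be the matrix of a convex path with our $n$ lengths in any order. A minor of $E$ that omits
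a long column, or that uses a column of length $1/R$, is $O(R^{d-4})$, uniformly in $E$. Every
other minor consists of all long columns and three main columns. These minors vanish if the long
columns are dependent. Otherwise project each main column onto the three-dimensional orthogonal
complement of the long columns, and change its sign once for each long column that precedes it.
Up to one common sign, each of these minors is the determinant of the three resulting vectors, in
their order along the path, times the $(d-3)$-volume spanned by the long columns. That volume is at
most $R^{d-3}$, and projection does not increase lengths. We apply Lemma~\ref{lem:space}, with the
angles permuted in the same way as the main segments. Together with Lemma~\ref{lem:convex} it
shows that the hull of the path has volume $V$ with
\begin{equation}\label{eq:convexbound}
d!\,V=|\sigma(E)|\le B(\varepsilon)R^{d-3}+O(R^{d-4}).
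\end{equation}

\subsection*{Construction}
Let $A=\diag(\sqrt{14},\sqrt{28},\sqrt3)$, so that $\det A=\gamma$. Put $a_i=Av_i$, where
\begin{gather*}
v_1=(-1,0,1),\qquad v_2=(0,-2,8),\qquad v_3=(1,0,1),\\
v_4=(1,1,2),\qquad v_5=(-1,1,2),\qquad v_6=\tau\,(48,-3,14),
\end{gather*}
and $\tau=\varepsilon/\sqrt{21\cdot1576}$. Then $|a_i|=\ell_i$ for $1\le i\le6$. Let
$b_1,\dots,b_d$ be the standard basis of $\R^d$, and regard $\R^3$ as the span of $b_1,b_2,b_3$.
Our path takes the steps
\[
a_1,\ a_2,\ a_3,\ Rb_4,\ a_4,\ a_5,\ Rb_5,\ a_6,
\]
then the steps $Rb_j$ for $6\le j\le d$, and finally the steps of length $1/R$ in any directions.

Let $K_0,K_1,K_2\subset\R^3$ be the hulls of the paths with steps $(a_1,a_2,a_3)$, $(a_4,a_5)$ and
$(a_6)$. The hull $C\subset\R^5$ of the first eight steps is a Cayley polytope. It projects onto a
triangle of area $R^2/2$ in the plane of $b_4$ and $b_5$. The fibre over the point with barycentric
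coordinates $(t_0,t_1,t_2)$ is a translate of $t_0K_0+t_1K_1+t_2K_2$. We expand the volume of the
fibre in mixed volumes. The monomial $t^\alpha$ has the multinomial coefficient $3!/\alpha!$, and
its integral over the triangle is $R^2\alpha!/5!$. Hence
\[
5!\vol_5(C)=WR^2,\qquad W=\sum_{0\le i\le j\le l\le2}6\,V(K_i,K_j,K_l).
\]
Each further long step forms a pyramid of height $R$. So the hull of the whole path has volume at
least $WR^{d-3}/d!$.

Call a difference of two points of a set a \emph{chord} of that set. Mixed volumes are monotone and
translation invariant, and three segments with vectors $u,u',u''$ have mixed volume
$\frac16|\det(u,u',u'')|$. So $6V(K_i,K_j,K_l)$ is at least the absolute determinant of any chords
of $K_i$, $K_j$ and $K_l$. Table~\ref{tab:chords} lists our choices. Its entries follow from the
cross products
\begin{gather*}
v_1\times v_2=(2,8,2),\qquad (v_1+v_2)\times(v_2+v_3)=(0,18,4),\\
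v_4\times v_5=(0,-4,2),\qquad v_2\times D_0=(-4,0,0),\qquad D_0\times D_1=(-28,0,0),
\end{gather*}
where $D_0=v_1+v_2+v_3=(0,-2,10)$ and $D_1=v_4+v_5=(0,2,4)$.

\begin{table}[ht]
\centering
\begin{tabular}{llr}
\toprule
$(i,j,l)$ & chords before applying $A$ & absolute determinant\\
\midrule
$(0,0,0)$ & $v_1,\ v_2,\ v_3$ & $4$\\
$(0,0,1)$ & $v_1+v_2,\ v_2+v_3,\ D_1$ & $52$\\
$(0,1,1)$ & $D_0,\ v_4,\ v_5$ & $28$\\
$(0,0,2)$ & $v_2,\ D_0,\ v_6$ & $192\,\tau$\\
$(0,1,2)$ & $D_0,\ D_1,\ v_6$ & $1344\,\tau$\\
$(1,1,2)$ & $v_4,\ v_5,\ v_6$ & $40\,\tau$\\
\bottomrule
\end{tabular}
\medskip
\caption{Each row gives a lower bound for $6V(K_i,K_j,K_l)/\gamma$.}\label{tab:chords}
\end{table}

The remaining mixed volumes are nonnegative. Adding the rows, we get
\[
W\ge\gamma\,(84+1576\,\tau)=\gamma\Bigl(84+\sqrt{75+\tfrac1{21}}\ \varepsilon\Bigr).
\]
By~\eqref{eq:B} we can fix $\varepsilon>0$ with $W>B(\varepsilon)$. By~\eqref{eq:convexbound}, for
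all large $R$ our path has a strictly larger hull than every convex path with the same lengths.
\qed

\section{Proof of Theorem~\ref{thm:asymptotic}}\label{sec:asymptotic}

Let $n=d+k$. A unit segment in $\R^k$ has mean width $2r_k$.

\subsection*{Upper bound}
We use the estimate of Chakerian and Filliman~\cite{CF} for projections of cubes, and we include
its short proof. Let $E$ have rank $d$ and unit columns, and let $\Lambda$ be a dual. The zonotope
$\sum_i[0,\lambda_i]$ has mean width $2r_k\sum_i|\lambda_i|\le2r_k\sqrt{nk}$. By Urysohn's
inequality its volume is at most that of the ball with the same mean width. So
$\zeta(\Lambda)\le\beta_kn^{k/2}$. Lemma~\ref{lem:dual}(a) gives
$\zeta(E)=\Delta(E)\zeta(\Lambda)$, and $\Delta(E)\le(n/d)^{d/2}\le\mathrm e^{k/2}$
by~\eqref{eq:amgm}. By Lemma~\ref{lem:tree},
\begin{equation}\label{eq:upper}
d!\,M_d(d+k)\le\beta_k\,(\mathrm e n)^{k/2}\qquad\text{for all $d$ and $k$.}
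\end{equation}

\subsection*{Construction}
Fix $k\ge2$. For each $n$ choose unit vectors $u_1,\dots,u_n\in\R^k$ such that, as $n\to\infty$,
their empirical distribution tends to the uniform distribution on the sphere and
$\max_i|u_{i+1}-u_i|\to0$. For example, take an equidistributed sequence and let
$m=\lfloor n^{1/3}\rfloor$. Repeat each term $m^2$ times, pass to the next term in $m$ equal steps
along a great circle, and stop after $n$ entries.

The matrix $G=\sum_iu_iu_i^T$ is $\frac nk(\mathrm{Id}+o(1))$. Put
$\lambda_i=(-1)^iG^{-1/2}u_i$. The matrix $\Lambda$ with these columns has orthonormal rows, and
$|\lambda_i|^2=(k+o(1))/n$ uniformly in $i$. Complete $\Lambda$ to an orthogonal matrix by a
$d\times n$ matrix $F$. The columns of $F$ have squared lengths $1-|\lambda_i|^2$. Let $E$ be $F$
divided by the largest length of a column. Then $\Lambda$ is a dual of $E$, and
\[
\Delta(E)=\Bigl(1-\frac{k+o(1)}n\Bigr)^{-d/2}\longrightarrow\mathrm e^{k/2}.
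\]
The edges of the path of $E$ have length at most one. If we prolong each of them to length one, the
system stays connected and its hull does not shrink. So it is enough to bound the hull of this
path from below.

Fix a nonzero $w\in\R^k$. Call a $k$-subset $J$ of $\{1,\dots,n-1\}$ \emph{good} if the $\mu_j$
with $j\in J$ form a basis in which all coordinates of $w$ are positive. The simplices $S_J$ with
$J$ good have disjoint interiors. This is part of the usual description of regular triangulations
by Gale diagrams~\cite{BFS}, and it can be checked directly. Suppose that a point is interior to
$S_J$ and $S_{J'}$. Let $\alpha$ and $\alpha'$ be its vectors of barycentric coordinates, which
vanish exactly on $J$ and on $J'$. By Lemma~\ref{lem:dual}(b) we have
$\alpha'_j-\alpha_j=\langle\mu_j,y\rangle$ for some $y$. These numbers are nonnegative on $J$ and
nonpositive on $J'$. Expanding $w$ in the two bases gives $\langle w,y\rangle=0$, and then
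$\langle\mu_j,y\rangle=0$ for all $j\in J$. So $y=0$ and $J=J'$. By Lemma~\ref{lem:dual}(b) it
follows that
\begin{equation}\label{eq:good}
d!\,M_d(d+k)\ge\Delta(E)\sum_{J\text{ good}}|\det(\mu_j)_{j\in J}|.
\end{equation}

The signs of the $\lambda_j$ alternate, so uniformly for $1\le j\le n-1$ we have
\[
\mu_j=(-1)^jG^{-1/2}(u_j+u_{j+1})=2\sqrt{k/n}\,\bigl((-1)^ju_j+o(1)\bigr).
\]
Consecutive $u_j$ are close, so the even terms and the odd terms are both equidistributed. Hence so
are the vectors $(-1)^ju_j$. Let $Y_1,\dots,Y_k$ be independent uniform unit vectors, and let
$\mathcal C$ be the event that $w$ lies in the open cone that they span. The function
$|\det|\,\mathbf 1_{\mathcal C}$ is locally bounded and continuous at almost every $k$-tuple of unit
vectors, and it vanishes on tuples with a repeated entry. So the sum in~\eqref{eq:good} is
\[
(1+o(1))\,\bigl(2\sqrt{k/n}\bigr)^k\,\frac{n^k}{k!}\,
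\mathbb E\bigl[\,|\det(Y_1,\dots,Y_k)|\,\mathbf 1_{\mathcal C}\bigr].
\]
Almost surely $w$ lies in exactly one of the $2^k$ cones spanned by $\pm Y_1,\dots,\pm Y_k$. The
expectation is therefore $2^{-k}\,\mathbb E|\det(Y_1,\dots,Y_k)|$. The zonotopes
$\frac1n\sum_i[0,u_i]$ converge to the ball of radius $r_k$, and comparing volumes gives
$\mathbb E|\det(Y_1,\dots,Y_k)|=k!\,\kappa_kr_k^{\,k}$. So the sum is $(1+o(1))\beta_kn^{k/2}$.
Together with~\eqref{eq:upper} and $n/d\to1$, this proves the first statement.

\subsection*{Growing $k$}
Stirling's formula gives $\sqrt k\,\beta_k^{1/k}\to\sqrt{\mathrm e}$, so~\eqref{eq:upper} yields
the upper bound in the second statement. For the lower bound, place two connected systems through
the origin in orthogonal subspaces of dimensions $d_1$ and $d_2$. If their hulls have volumes $V_1$
and $V_2$, then the joint hull has volume $V_1V_2\,d_1!\,d_2!/(d_1+d_2)!$. Hence $d!\,M_d(d+k)$ is
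supermultiplicative in the pair $(d,k)$.

Fix $h\ge2$. Write a large $k$ as a sum of parts $k_i\in\{h,h+1\}$, and write $d$ as a sum of
parts $d_i\ge\lfloor dk_i/k\rfloor$. All $d_i$ tend to infinity. The first statement, applied to
each pair $(d_i,k_i)$, gives
\[
\bigl(d!\,M_d(d+k)\bigr)^{1/k}\ge(1+o(1))\sqrt{\mathrm e d/k}\,
\min_{j\in\{h,h+1\}}\sqrt j\,\beta_j^{1/j}.
\]
Letting $h\to\infty$ completes the proof. \qed

\begin{remark}\label{rem:unit}
Consider a convex path with $n=d+3$ unit edges whose hull has volume $V>0$. Apply
Lemma~\ref{lem:space} to the vectors $(-1)^i\lambda_i$, with all angles equal to $\pi/n$. With
Lemmas~\ref{lem:convex} and~\ref{lem:dual}(a) we get
\[
d!\,V\le\mathrm e^{3/2}\sqrt n\,\cot\frac\pi n\le\frac{(\mathrm e n)^{3/2}}{\pi}.
\]
So $M_d(d+3)$ exceeds the best value for convex paths by a factor of at least $\pi\beta_3-o(1)$,
and $\pi\beta_3=\sqrt3\,\pi^2/16>1.068$.
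\end{remark}

\section{Open problems}

\begin{itemize}
\item Answer Question~\ref{q:convex} for $d=3$ and $d=4$ when $n\ge d+3$. The example in
Section~\ref{sec:threshold} needs two long segments and so five dimensions. A positive answer for
$d=3$ would imply that Egerv\'ary's helix has the largest hull among all space curves of its
length.
\item Find the exact value of $M_d(d+3)$, and the smallest $d$ for which no convex path attains it.
\item Determine the exponential growth rate of $d!\,M_d(n)$ when $n/d$ tends to a constant larger
than one.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBH} K. Bezdek, P. Bra\ss{} and H. Harborth, Maximum convex hulls of connected systems of
segments and of polyominoes, \emph{Beitr\"age Algebra Geom.} 35 (1994), 37--43.

\bibitem{BFS} L. J. Billera, P. Filliman and B. Sturmfels, Constructions and complexity of
secondary polytopes, \emph{Adv. Math.} 83 (1990), 155--179.

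\bibitem{CF} G. D. Chakerian and P. Filliman, The measures of the projections of a cube,
\emph{Studia Sci. Math. Hungar.} 21 (1986), 103--110.

\bibitem{Egervary} E. Egerv\'ary, On the smallest convex cover of a simple arc of space-curve,
\emph{Publ. Math. Debrecen} 1 (1949), 65--70.

\bibitem{Gaur} P. Gaur, The maximum area of the convex hull of a polyhex, arXiv:2609.30310 (2026).

\bibitem{Gori} M. Gori, On a maximization problem for the convex hull of connected systems of
segments, \emph{J. Convex Anal.} 14 (2007), 49--68.

\bibitem{Kurz} S. Kurz, Convex hulls of polyominoes, \emph{Beitr\"age Algebra Geom.} 49 (2008),
125--136.

\bibitem{KurzSurvey} S. Kurz, Polyominoes with maximum convex hull: a diploma thesis and beyond,
arXiv:2612.18485 (2026).

\bibitem{McMullen} P. McMullen, Volumes of projections of unit cubes, \emph{Bull. London Math.
Soc.} 16 (1984), 278--280.

\bibitem{Nudelman} A. A. Nudel'man, Isoperimetric problems for the convex hulls of polygonal lines
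and curves in multidimensional spaces, \emph{Math. USSR-Sb.} 25 (1975), 276--294.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second
edition, Cambridge University Press, 2014.

\bibitem{Schoenberg} I. J. Schoenberg, An isoperimetric inequality for closed curves convex in
even-dimensional Euclidean spaces, \emph{Acta Math.} 91 (1954), 143--164.

\bibitem{Siegel} A. Siegel, A Dido problem as modernized by Fejes T\'oth, \emph{Discrete Comput.
Geom.} 27 (2002), 227--238.

\bibitem{Tilli} P. Tilli, Isoperimetric inequalities for convex hulls and related questions,
\emph{Trans. Amer. Math. Soc.} 362 (2010), 4497--4509.

\bibitem{Zalgaller} V. A. Zalgaller, Extremal problems on the convex hull of a space curve,
\emph{St. Petersburg Math. J.} 8 (1997), 369--379.

\end{thebibliography}

\end{document}
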